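# Convergent integrable full discretizations of the two-component Hunter–Saxton and Camassa–Holm equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct integrable full discretizations of the two-component Hunter–Saxton (2-HS) and Camassa–Holm (2-CH) equations for both signs of the coupling, and prove that they converge. Both schemes have Lax pairs and conserve a discrete energy. The 2-HS scheme has N-soliton solutions in determinant form and an explicit periodic time evolution. For the shallow-water sign, its two-level initial value problem is globally solvable for every time step, and mesh points never cross. For this sign, both schemes converge for all periodic finite-energy data, including through wave breaking. With $1/h$ cells and time step $\tau$, the error at the mesh points is $o(h)+O(\tau^2)$. It is $O(h^2+\tau^2)$ if the initial slope and density have bounded variation. No relation between $h$ and $\tau$ is required. For the opposite sign, second-order convergence holds as long as a classical solution exists.

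*Keywords:* integrable full discretization; two-component Hunter–Saxton equation; two-component Camassa–Holm equation; hodograph transformation; convergence

## 1. Introduction

Integrable discretization goes back to Hirota's bilinear difference equations and the lattice spectral problems of Ablowitz and Ladik; see [1] for an account. Equations of Camassa–Holm (CH) type require a discrete hodograph transformation, in which the mesh becomes an unknown. This approach led to a semi-discrete CH equation [2], to discretizations of its short-wave model [3], and recently to a fully discrete CH equation with a time-symmetric step [4].

We consider the 2-HS equation
$$
u_{tx}-uu_{xx}-\tfrac12u_x^2-4u+\tfrac{\mu}{2}\rho^2=0,\qquad \rho_t=(\rho u)_x, \tag{1}
$$
and the 2-CH equation [5]
$$
\mathfrak m_t-u\mathfrak m_x-2\mathfrak m u_x+\mu\rho\rho_x=0,\qquad \rho_t=(\rho u)_x,\qquad \mathfrak m=u_{xx}-u, \tag{2}
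$$
where $\mu\ne0$ is real. An integration constant in (1), or a constant added to $\mathfrak m$ in (2), is removed by passing to a uniformly moving frame. The sign $\mu>0$ arises in shallow-water theory [6], and its continuous multisoliton solutions were found by Matsuno [7].

Hori, Tanaka, Maruno and Ohta [8] obtained an integrable semi-discretization of (1) for $\mu<0$. They proposed its full discretization, and the discretization of (2), as further problems. Sheng, Feng and Yu [9] then constructed semi-discrete and fully discrete versions of (2) and their 2-HS reductions, also for $\mu<0$. In these works the continuous limit is found by expanding lattice functions that are assumed to be smooth. This does not show that the discrete initial value problem is solvable, that the mesh stays ordered, or that its solutions converge.

Convergence is known for other methods. Examples are the multipeakon method for the CH equation [10], a variational semi-discretization of the 2-CH equation [11], and a method of order $1/4$ in the maximum norm for conservative solutions of the one-component HS equation [12]. Integrable discretizations of hyperbolic equations in surface theory were analyzed in [13].

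In this paper, we obtain the following results.

1. Integrable, time-symmetric full discretizations of (1) and (2) exist for both signs of $\mu$ (Theorems 1, 2 and 4). The 2-HS scheme contains the system of [8] as a limit.
2. For $\mu>0$, the periodic schemes have global solutions with ordered meshes (Theorems 3 and 5).
3. The schemes converge with explicit rates. For $\mu>0$ this holds for all finite-energy data on every bounded time interval (Theorem 6).

To our knowledge, these are the first integrable full discretizations for $\mu>0$, and the first global existence and convergence theorems for an integrable discretization of either system. We do not claim that the 2-HS lattice is new for $\mu<0$, where it may be equivalent to the reduction in [9].

Several of our tools are known. The zero-curvature equations are refactorizations of linear matrix polynomials, as in [14]. The 2-HS lattice combines steps of the lattice potential KdV equation [1]. The 2-CH lattice uses the correspondence with the negative AKNS flow [15], and is a Bäcklund lattice of the kind studied in [16]. Its symmetric time step follows the idea of [4]. The explicit periodic evolution is modeled on that of the discrete Toda equation [17]. The variables along characteristics are those of the theory of conservative solutions [18, 19].

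Section 2 puts (1) and (2) into a common form. Sections 3 and 4 construct the two schemes. Section 5 proves convergence, and Section 6 concludes.

## 2. Hodograph form of the 2-HS and 2-CH equations

We write
$$
S=\begin{pmatrix}p&\delta\\-\varepsilon&-p\end{pmatrix},\qquad
Y(\alpha,\gamma)=\begin{pmatrix}0&\alpha\\-\gamma&0\end{pmatrix},\qquad |S|=|\delta|+|p|+|\varepsilon|.
$$
We call $S$ *nonnegative* if $B=\left(\begin{smallmatrix}\varepsilon&p\\p&\delta\end{smallmatrix}\right)$ is positive semidefinite. Replacing $S$ by $\Gamma S\Gamma^{-1}$ replaces $B$ by $(\det\Gamma)\Gamma^{-\mathsf T}B\Gamma^{-1}$. Hence conjugation by a real matrix with positive determinant preserves nonnegativity.

Let $u$ and $\rho$ have period $L$. Introduce characteristics $x(\xi,T)$ by
$$
x_T=-u,\qquad T=t,\qquad x(\xi+1,T)=x(\xi,T)+L.
$$
The mass density $R=\rho x_\xi$ is independent of $T$. Both equations will take the form
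$$
S_T=[Y(\alpha,\gamma),S],\quad\text{that is,}\quad
\delta_T=-2\alpha p,\quad p_T=\gamma\delta-\alpha\varepsilon,\quad \varepsilon_T=2\gamma p, \tag{3}
$$
with $\det S=\mu R^2/4$.

For the 2-HS equation, put
$$
\delta=x_\xi,\qquad p=\tfrac12u_xx_\xi,\qquad \varepsilon=\tfrac14(u_x^2+\mu\rho^2)x_\xi,\qquad \alpha=1,\qquad\gamma=2u.
$$
The velocity is determined from $S$ by
$$
u_\xi=2p,\qquad \int_0^1(2u\delta-\varepsilon)\,d\xi=0. \tag{4}
$$
The second relation is the integral of (1) over a period. We assume that the initial data satisfy it, which only fixes the frame.

For the 2-CH equation, put
$$
\delta=e^xx_\xi,\qquad p=\tfrac12(u+u_x)x_\xi,\qquad \varepsilon=\tfrac14e^{-x}\big((u+u_x)^2+\mu\rho^2\big)x_\xi,
$$
$$
\alpha=e^x=\int_{-\infty}^\xi\delta,\qquad \gamma=\int_\xi^\infty\varepsilon,\qquad u=\frac2\alpha\int_{-\infty}^\xi\alpha p. \tag{5}
$$
Here $S(\xi+1)=\Lambda S(\xi)\Lambda^{-1}$ with $\Lambda=\operatorname{diag}(e^{L/2},e^{-L/2})$. Each integral in (5) therefore reduces to integrals over $[0,1]$ by summing a geometric series.

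For data $u_0\in H^1$ and $\rho_0\in L^2$, we choose $\xi$ at $T=0$ proportional to $\int_0^x(1+u_{0,x}^2+\rho_0^2)\,dx$. Then $S(\cdot,0)$ is bounded on $[0,1]$. It has bounded variation if $u_{0,x}$ and $\rho_0$ do.

**Lemma 1.** *For such data, (3) has a unique local solution, smooth in $T$ with values in $L^\infty(0,1)$. It represents the classical solution of (1) or (2) whenever that exists. If $\mu>0$, it is global and nonnegative, and it defines a conservative weak solution. In that case $u$ and the primitive of $\rho$ are Hölder continuous in $x$ with exponent $1/2$, uniformly in time.*

*Proof.* The right-hand side of (3) is a smooth vector field on $L^\infty(0,1)$, provided $\int_0^1\delta\neq0$ in the 2-HS case. This gives local existence and uniqueness.

Along characteristics, (1) reads
$$
(u_x)_T=\tfrac12u_x^2+4u-\tfrac\mu2\rho^2,\qquad \rho_T=\rho u_x,\qquad x_{\xi T}=-u_xx_\xi,
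$$
which gives (3). By (4), the flow preserves $\int p=0$ and $\int\delta=L$. It also preserves $\int\varepsilon$, since $\varepsilon_T=(u^2)_\xi$.

Let $\mu>0$. The flow acts by conjugation in $SL_2(\mathbb R)$, so $S$ stays nonnegative and nonzero. The inequality $p^2+\mu R^2/4\le\delta\varepsilon$ gives the Hölder bounds and, with (4), a uniform bound on $u$. Thus (3) has bounded coefficients and its solution is global.

At a zero of $\delta$ we have $p=0$ and $\delta_{TT}=2\varepsilon>0$. These zeros are isolated in $T$, so for almost every $T$ we have $\delta>0$ almost everywhere. For a test function $\varphi$, differentiate $\int\varphi(x,T)f\,d\xi$ with $f=2p,\ R,\ 4\varepsilon$, and change variables to $x$. With $\mathsf e=u_x^2+\mu\rho^2$, the result is
$$
u_{xt}-(uu_x)_x=4u-\tfrac12\mathsf e,\qquad \rho_t=(\rho u)_x,\qquad \mathsf e_t-(u\mathsf e)_x=4(u^2)_x
$$
in distributions. These are (1) and its energy balance.

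For (2), let $\mathcal P-\mathcal P_{xx}=u^2+\frac12u_x^2+\frac\mu2\rho^2$, $\mathcal Q=\mathcal P_x$ and $\nu=(u^2+u_x^2+\mu\rho^2)x_\xi$. The equations along characteristics are
$$
\begin{gathered}
x_T=-u,\qquad u_T=\mathcal Q,\qquad \nu_T=2u\mathcal Qx_\xi+(2\mathcal P-3u^2)u_\xi,\\
\mathcal P_\xi=\mathcal Qx_\xi,\qquad \mathcal Q_\xi=(\mathcal P-\tfrac12u^2)x_\xi-\tfrac12\nu .
\end{gathered}\tag{6}
$$
We have $2p=u_\xi+ux_\xi$ and $4\varepsilon=e^{-x}(\nu+2uu_\xi)$. The second line of (6) gives $2\gamma=e^{-x}(\mathcal P+\mathcal Q-\frac12u^2)$, and the first line then gives (3).

For $\mu>0$, Grunert, Holden and Raynaud [18] proved that (6) has a global solution for these data. It satisfies $x_\xi\ge0$, $\nu\ge0$ and $x_\xi\nu=u^2x_\xi^2+u_\xi^2+\mu R^2$. It defines a conservative weak solution with $(u,\rho)$ bounded in $H^1\times L^2$. This gives the remaining assertions. ∎

## 3. An integrable fully discrete analogue of the 2-HS equation

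Let $k$ be the space index, $n$ the time index, $\tau>0$ the time step, and $b=1/\tau$. A tilde denotes the shift $n\to n+1$. We use the averages
$$
\hat f=\tfrac12(f+\tilde f),\qquad \bar f_k=\tfrac12(f_k+f_{k-1}).
$$
A periodic mesh has $K$ cells and satisfies $x_{k+K}=x_k+L$. Sums without limits run over $1\le k\le K$.

### 3.1 The scheme and its Lax pair

**Lemma 2.** *Let $S,\tilde S$ be traceless $2\times2$ matrices, and let $\Gamma=\frac12(G_++G_-)\neq0$.*

*(i) If*
$$
G_+-G_-=\tilde SA-AS,\qquad \tilde S\Gamma=\Gamma S,
$$
*then $\det\tilde S=\det S$ and*
$$
(z+\tilde S)(zA+G_-)=(zA+G_+)(z+S)\quad\text{for all }z. \tag{7}
$$
*Conversely, (7) implies both conditions if $\det(zA+G_+)=\det(zA+G_-)\not\equiv0$.*

*(ii) If $\Gamma=mI+Y$ with $m\ne0$ and $Y$ traceless, then $\tilde S\Gamma=\Gamma S$ is equivalent to $m(\tilde S-S)=[Y,\hat S]$.*

*Proof.* (i) The coefficient of $z$ in (7) is the first condition. Under this condition, $S^2=-(\det S)I$ gives
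$$
\tilde SG_--G_+S=\tilde S\Gamma-\Gamma S-\tfrac12(\det S-\det\tilde S)A.
$$
The relation $\tilde S\Gamma=\Gamma S$ implies $\tilde S^2\Gamma=\Gamma S^2$, hence equality of the determinants. For the converse, this equality follows by taking determinants in (7).

(ii) With $D=\tilde S-S$,
$$
\tilde S\Gamma-\Gamma S=mD-[Y,\hat S]+\tfrac12\operatorname{tr}(YD)I.
$$
The first two terms on the right are traceless. If their sum vanishes, then $m\operatorname{tr}(YD)=0$. ∎

For a mesh $x_k^n$, define
$$
\delta_k=x_k-x_{k-1},\qquad v_k=b+\tilde x_k-x_k,\qquad m_k=\bar v_k,\qquad Q_k=b^2-m_k^2+\tfrac14\delta_k\tilde\delta_k .
$$

**Theorem 1.** *The fully discrete 2-HS equation*
$$
m_k(\tilde\delta_k-\delta_k)=-(p_k+\tilde p_k),\qquad
m_k(\tilde p_k-p_k)=Q_k\tilde\delta_k-\varepsilon_k=Q_k\delta_k-\tilde\varepsilon_k \tag{8}
$$
*is the compatibility condition $\tilde U_kW_{k-1}=W_kU_k$ of $\Psi_k=U_k\Psi_{k-1}$ and $\tilde\Psi_k=W_k\Psi_k$, where*
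$$
U_k=\begin{pmatrix}z+\frac12\delta_k^2+p_k&\delta_k\\ z\delta_k+\frac14\delta_k^3-\varepsilon_k&z+\frac12\delta_k^2-p_k\end{pmatrix},\qquad
W_k=\begin{pmatrix}v_k&1\\z+v_k^2-b^2&v_k\end{pmatrix}. \tag{9}
$$
*Each $r_k=\det S_k$ is independent of $n$. For periodic solutions, $\operatorname{tr}(U_K\cdots U_1)$ and*
$$
H=\sum\big(\varepsilon_k+\tfrac1{12}\delta_k^3\big)
$$
*are conserved, and so is the condition $\sum p_k=0$.*

*Proof.* We omit the index $k$. Put $A=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so that $U=e^{\delta A/2}(z+S)e^{\delta A/2}$. Since $v_k-v_{k-1}=\tilde\delta-\delta$, the compatibility condition is (7) with
$$
G_\pm=\begin{pmatrix}m\pm\frac12\tilde\delta&1\\(m\mp\frac12\delta)(m\pm\frac12\tilde\delta)-b^2&m\mp\frac12\delta\end{pmatrix}.
$$
Here $\det(zA+G_\pm)=b^2-z$ and $\Gamma=mI+Y(1,Q)$.

The first condition of Lemma 2(i) is the first equation of (8). The $(1,2)$, $(1,1)$ and $(2,2)$ entries of $\tilde S\Gamma=\Gamma S$ are the three equations (8). The $(2,1)$ entry follows from them, because they imply $\tilde\varepsilon-\varepsilon=-Q(\tilde\delta-\delta)$. This proves the equivalence and the conservation of $r_k$.

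The last identity can be rewritten as
$$
\big(\tilde\varepsilon+\tfrac1{12}\tilde\delta^3\big)-\big(\varepsilon+\tfrac1{12}\delta^3\big)=\big(\tfrac13v_k^3-b^2v_k\big)-\big(\tfrac13v_{k-1}^3-b^2v_{k-1}\big).
$$
We also have $p+\tilde p=-\frac12(v_k^2-v_{k-1}^2)$. Summation gives the assertions on $H$ and $\sum p_k$. Finally, one time step conjugates $U_K\cdots U_1$ by $W_0$. ∎

The conservation of $r_k$ is the discrete mass law, since $\det S=\mu R^2/4$ in the continuous case. Positive values of $r_k$ correspond to $\mu>0$. When $\sum p_k=0$, we define the nodal velocities by the discrete form of (4):
$$
u_k-u_{k-1}=2p_k,\qquad \sum(2\bar u_k\delta_k-\varepsilon_k)=0. \tag{10}
$$

**Remark 1.** Let $\tau\to0$ formally, with $(\tilde x_k-x_k)/\tau\to-u_k$. Then (8) becomes $x_{k,T}=-u_k$ and
$$
(u_k-u_{k-1})_T=2(u_k+u_{k-1})\delta_k+\frac{\delta_k^3}{2}-\frac{(u_k-u_{k-1})^2+4r_k}{2\delta_k}.
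$$
Expanding the equation in Theorem 2 of [8] gives this system with $r_k=-a^2(a-c)^2/4$, where $a,c$ are the parameters of [8]. The velocity used there equals $u_k+c^2/8+a(a-c)/4$, which amounts to a change of frame.

### 3.2 Determinant solutions

Fix $a>0$ and put
$$
a_{1,2}=\tfrac12\big(a\pm\sqrt{-\mu}\big),\qquad b_0=\sqrt{b^2+(a^2-\mu)/4}.
$$
We assume that $b_0>0$. Choose $0<\eta_1<\dots<\eta_N$, different from $\pm a_1,\pm a_2,b_0$, and nonzero real constants $A_i^\pm$. Define
$$
\varphi_i=\sum_\pm A_i^\pm(a_1\pm\eta_i)^{l_1}(a_2\pm\eta_i)^{l_2}(b_0\pm\eta_i)^ne^{\pm\eta_iy},\qquad
f=\det\big(\partial_y^{\,j-1}\varphi_i\big)_{1\le i,j\le N}.
$$
The shift in $n$ acts on $\varphi_i$ as $\partial_y+b_0$, so $f$ is also a Casoratian in $n$. Let $f_k^n$ denote its value at $l_1=l_2=k$.

**Theorem 2.** *For each fixed $y$, the functions*
$$
x_k^n=ka+n(b_0-b)-\partial_y\log f_k^n,\qquad p_k^n=-\tfrac12\partial_y\delta_k^n,\qquad
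\varepsilon_k^n=\frac{(p_k^n)^2+\mu a^2/4}{\delta_k^n}
$$
*solve (8) wherever they are defined. Suppose that $\mu>0$, $\eta_N<b_0$, $A_i^+>0$ and $(-1)^{i-1}A_i^->0$. Then this N-soliton solution is real and regular, and $\delta_k^n>0$ for all $k,n$.*

*Proof.* We follow Crum's argument [20] and treat all identities as identities between meromorphic functions of $y$. Let
$$
\mathcal W=\partial_y^N-(\log f)_y\,\partial_y^{N-1}+\cdots
$$
be the monic operator annihilating the $\varphi_i$. Let a prime denote one of the three lattice shifts, with parameter $\sigma\in\{a_1,a_2,b_0\}$. Then
$$
\varphi_i'=(\partial_y+\sigma)\varphi_i,\qquad (\partial_y-\sigma)\varphi_i'=(\eta_i^2-\sigma^2)\varphi_i.
$$
Comparing kernels and the two leading coefficients gives
$$
\mathcal W'(\partial_y+\sigma)=(\partial_y+v)\mathcal W,\qquad
\mathcal W(\partial_y-\sigma)=(\partial_y-v)\mathcal W',\qquad v=\sigma-\partial_y\log(f'/f).
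$$

Put $\phi=\mathcal W\big[(a_1+\zeta)^{l_1}(a_2+\zeta)^{l_2}(b_0+\zeta)^ne^{\zeta y}\big]$. Then
$$
\phi'=(\partial_y+v)\phi,\qquad (\partial_y-v)\phi'=(\zeta^2-\sigma^2)\phi. \tag{11}
$$
The shift therefore multiplies $(\phi,\phi_y)^{\mathsf T}$ by
$$
\begin{pmatrix}v&1\\\zeta^2-\sigma^2+v^2&v\end{pmatrix}.
$$
For generic $\zeta$, the choices $\pm\zeta$ give independent vectors, so these matrices satisfy the zero-curvature equations.

Set $z=\zeta^2-\frac12(a_1^2+a_2^2)$. For $\sigma=b_0$ the matrix is $W_k$. Let $v^{(1)},v^{(2)}$ belong to successive shifts in $l_1,l_2$. The product of the corresponding matrices has the form $U_k$ in (9), with
$$
\delta=v^{(1)}+v^{(2)},\qquad 2p=(v^{(1)})^2-(v^{(2)})^2-a_1^2+a_2^2,\qquad \det U_k=z^2+\mu a^2/4.
$$
At the intermediate site, (11) gives two expressions for $\phi_{yy}/\phi$. Equating them yields $2p=-\delta_y$. Theorem 1 now gives (8).

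Under the last hypotheses, $(a_1\pm\eta_i)(a_2\pm\eta_i)=(\eta_i\pm a/2)^2+\mu/4$ is positive. Expand $f_k^n$ over the choices of signs $s_i=\pm1$. The Vandermonde factor $\prod_{i<j}(s_j\eta_j-s_i\eta_i)$ has sign $\prod_js_j^{j-1}$, which cancels the signs of the $A_j^{s_j}$. Hence $f_k^n>0$.

Thus $x,\delta,p$ are regular, and so is $\varepsilon$ by (8). Since $\delta\varepsilon=p^2+\mu a^2/4>0$, the interval $\delta$ never vanishes. It tends to $a$ as $y\to\infty$, so it is positive. ∎

**Example 1.** For $N=1$,
$$
x_k^n=ka+n(b_0-b)-\eta\tanh\frac\Theta2,\qquad
\Theta=k\log\frac{(2\eta+a)^2+\mu}{(2\eta-a)^2+\mu}+n\log\frac{b_0+\eta}{b_0-\eta}+\Theta_0 .
$$
With $X=ka$ and $T=n\tau$ fixed, the phase equals $8\eta X/(4\eta^2+\mu)+2\eta T+\Theta_0+O(a^2+\tau^2)$.

### 3.3 Explicit time evolution

For two consecutive levels satisfying (8), put
$$
s_k=m_k\delta_k-p_k=m_k\tilde\delta_k+\tilde p_k,\qquad
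\theta_k^\pm=b^2+\tfrac12\delta_k\tilde\delta_k\pm s_k,\qquad
\Pi=\prod_{k=1}^K\frac{\theta_k^-}{\theta_k^+}.
$$
Eliminating $\tilde p$ or $p$ from (8) gives
$$
\varepsilon=\big(b^2+\tfrac14\delta\tilde\delta\big)\tilde\delta+2mp-m^2\delta,\qquad
\tilde\varepsilon=\big(b^2+\tfrac14\delta\tilde\delta\big)\delta-2m\tilde p-m^2\tilde\delta. \tag{12}
$$
Multiplying the first identity by $\delta$, we obtain
$$
s_k^2+r_k=\delta_k\tilde\delta_k\big(b^2+\tfrac14\delta_k\tilde\delta_k\big),\qquad \theta_k^+\theta_k^-=b^4+r_k. \tag{13}
$$

Equation (8) always admits the spurious continuation $x_k^{n+1}=x_k^{n-1}-2b$, which retraces the previous step. We exclude it.

**Theorem 3.** *Let $\tau>0$ be arbitrary. Suppose that the periodic levels $n=0,1$ satisfy (8), are nonnegative, and have $\Pi<1$. Then they have a unique periodic continuation to all $n\ge0$. It is given by*
$$
x_k^{n+1}=x_k^{n-1}+\beta_k-2b,\qquad
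\frac1{\beta_k}=\frac1{1-\Pi}\sum_{j=k+1}^{k+K}\frac{\delta_j^n}{\theta_j^+}\prod_{i=k+1}^{j-1}\frac{\theta_i^-}{\theta_i^+}, \tag{14}
$$
*where $\theta^\pm$ belong to the levels $n-1,n$. The values for the next pair of levels are $\theta_k^\pm(\beta_k/\beta_{k-1})^{\pm1}$.*

*Every level is nonnegative. In particular, $\delta_k^n\ge0$, with strict inequality if $r_k>0$. If $\sum p_k^0=0$, then $|u_k^n|\le H/(2L)+2\sqrt{LH}$ for all $k,n$.*

*Proof.* Assume the hypotheses for the levels $n-1,n$. By (13), $\theta_k^+$ and $\theta_k^-$ have positive sum and product, so both are positive.

Given $x^{n+1}$, two of the equations (8) define $p^{n+1}$ and $\varepsilon^{n+1}$. The remaining equation says that the two expressions (12) for $\varepsilon^n$, coming from the two adjacent steps, agree.

Put $\beta_k=v_k^{n-1}+v_k^n$ and $D=\beta_k-\beta_{k-1}$. The two values of $m_k$ have sum $\bar\beta_k$, and $\delta_k^{n+1}=\delta_k^{n-1}+D$. The remaining equation is therefore
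$$
D\big(b^2+\tfrac12\delta_k^{n-1}\delta_k^n\big)+2\bar\beta_ks_k=\delta_k^n\big(\bar\beta_k^2-\tfrac14D^2\big),
$$
that is,
$$
\theta_k^+\beta_k-\theta_k^-\beta_{k-1}=\delta_k^n\beta_k\beta_{k-1}. \tag{15}
$$
If one $\beta_k$ vanishes, all do, and we obtain the spurious continuation. Otherwise (15) is linear in $1/\beta_k$. Its unique periodic solution is (14), which is positive because $\Pi<1$.

By their definition, the new values of $\theta_k^+$ and $\theta_k^-$ are $\theta_k^-+\delta_k^n\beta_k$ and $\theta_k^+-\delta_k^n\beta_{k-1}$. By (15), these equal $\theta_k^\pm(\beta_k/\beta_{k-1})^{\pm1}$. They are positive, and $\Pi$ is unchanged.

Their sum is $2b^2+\delta_k^n\delta_k^{n+1}$. Hence the matrix $\Gamma$ of the new step has
$$
\det\Gamma=b^2+\tfrac14\delta_k^n\delta_k^{n+1}>0.
$$
It follows that $S_k^{n+1}=\Gamma S_k^n\Gamma^{-1}$ is nonnegative, and the induction continues.

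Finally, (10) places a weighted mean of the $u_k$ in $[0,H/(2L)]$. Their oscillation is at most $2\sum|p_k|\le2\sqrt{LH}$. ∎

**Remark 2.** One step costs $O(K)$ operations: evaluate one sum in (14), then use (15).

Starting data exist for every $\tau$. Take any two strictly ordered periodic meshes and any $r_k\ge0$ for which (13) has a root $s_k>0$. Define $p,\tilde p$ from $s_k$, and $\varepsilon,\tilde\varepsilon$ from (12). The hypotheses of Theorem 3 then hold.

## 4. An integrable fully discrete analogue of the 2-CH equation

Let $S_{k+K}=\Lambda S_k\Lambda^{-1}$. Following (5), define
$$
q_k=e^{x_k}=\sum_{j\le k}\delta_j,\qquad g_k=\sum_{j>k}\varepsilon_j,\qquad
u_k=\frac2{q_k}\sum_{j\le k}\bar q_jp_j. \tag{16}
$$
In this section, put
$$
Y_k=Y(\hat q_k,\hat g_k),\qquad v_k=\sqrt{b^2-\hat q_k\hat g_k}>0,\qquad m_k=\bar v_k.
$$

**Theorem 4.** *The fully discrete 2-CH equation*
$$
m_k(\tilde S_k-S_k)=[\bar Y_k,\hat S_k] \tag{17}
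$$
*is the compatibility condition $\tilde U_kW_{k-1}=W_kU_k$ for*
$$
U_k=z+S_k,\qquad W_k=v_kI+Y_k-\tfrac z2\operatorname{diag}(1,-1).
$$
*It conserves each $r_k=\det S_k$, the polynomial $\operatorname{tr}(\Lambda^{-1}U_K\cdots U_1)$, the sum $\sum p_k$, and the energy*
$$
H=\sum\bar q_k\varepsilon_k.
$$

*Proof.* Apply Lemma 2 with $A=-\frac12\operatorname{diag}(1,-1)$, $G_+=v_kI+Y_k$ and $G_-=v_{k-1}I+Y_{k-1}$. We have $\det W_k=b^2-z^2/4$, and $\tilde S\Gamma=\Gamma S$ is equivalent to (17).

The other condition of Lemma 2(i) consists of
$$
\hat q_k-\hat q_{k-1}=\hat\delta_k,\qquad \hat g_{k-1}-\hat g_k=\hat\varepsilon_k,\qquad v_k-v_{k-1}=\tfrac12(p_k-\tilde p_k).
$$
The first two hold by definition. The third follows from the diagonal part of (17), since
$$
2m_k(v_k-v_{k-1})=\hat q_{k-1}\hat g_{k-1}-\hat q_k\hat g_k=-m_k(\tilde p_k-p_k).
$$

Because $W_K=\Lambda W_0\Lambda^{-1}$, a time step conjugates $\Lambda^{-1}U_K\cdots U_1$ by $W_0$. The coefficient of $z^{K-1}$ in the trace is $-2\sinh(L/2)\sum p_k$. The coefficient of $z^{K-2}$ is
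$$
\sum_{1\le j<k\le K}\Big[e^{-L/2}(p_jp_k-\varepsilon_j\delta_k)+e^{L/2}(p_jp_k-\delta_j\varepsilon_k)\Big].
$$
Using $p_k^2=\delta_k\varepsilon_k-r_k$ and $q_K=e^Lq_0$, this becomes
$$
\cosh\tfrac L2\,\Big[\Big(\sum p_k\Big)^2+\sum r_k\Big]-2H\sinh\tfrac L2.
$$
Hence $H$ is conserved. ∎

## 5. Continuous limit and error estimate

### 5.1 Solvability independent of the mesh

Write $\|S\|=\sum|S_k|$ and fix $M>0$. Let $\mathcal B$ be the set of pairs $(S,\tilde S)$ with $\|S\|,\|\tilde S\|\le M+1$. In the 2-HS case, we also require $\sum\hat\delta_k\ge L/2$ in $\mathcal B$, and the given level is assumed to satisfy $\sum\delta_k=L$ and $\sum p_k=0$.

**Lemma 3.** *There are $\tau_0,C>0$, depending only on $M$ and $L$, with the following property. For $\tau\le\tau_0$, each scheme has a map*
$$
F(S,\tilde S)_k=[Y(\alpha_k,\gamma_k),\hat S_k]
$$
*on $\mathcal B$ whose norm and Lipschitz constant are at most $C$. If $\|S\|\le M$, the equation*
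$$
\tilde S=S+\tau F(S,\tilde S) \tag{18}
$$
*has a unique solution in $\mathcal B$. This solution is a step of the scheme with $v_k>0$, and it preserves nonnegativity.*

*Proof.* For (17), take $Y(\alpha_k,\gamma_k)=(b/m_k)\bar Y_k$. The quantities $q_k,g_k$ for $0\le k\le K$ are linear in $S$ and bounded by $C\|S\|$. The factor $b/m_k$ equals $1+O(\tau^2)$ and is Lipschitz.

For (8), introduce a scalar $\omega$ and set
$$
w_k=\omega+2\sum_{j=1}^k\hat p_j,\qquad v_k=b\sqrt{1-2\tau^2w_k},\qquad m_k=\bar v_k,
$$
$$
Q_k=2\bar w_k+\tfrac14\big(\delta_k^2-\delta_k\tilde\delta_k+\tilde\delta_k^2\big),\qquad \alpha_k=b/m_k,\qquad \gamma_k=\alpha_kQ_k.
$$
We determine $\omega$ by
$$
\sum\alpha_k(Q_k\hat\delta_k-\hat\varepsilon_k)=0. \tag{19}
$$
With $\alpha_k$ replaced by $1$, this equation is linear in $\omega$, with coefficient $2\sum\hat\delta_k\ge L$. Its solution $\omega_0$ is bounded and Lipschitz on $\mathcal B$.

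For $|\omega-\omega_0|\le1$, both $\alpha_k-1$ and its Lipschitz constant in $(\omega,S,\tilde S)$ are $O(\tau^2)$. The contraction principle therefore solves (19) by a Lipschitz function $\omega=\omega_0+O(\tau^2)$.

In both cases, $\alpha_k$ and $\gamma_k$ are bounded and Lipschitz uniformly in $k$ and $K$. This gives the bounds on $F$. For small $\tau$, the right-hand side of (18) is a contraction on the ball $\|\tilde S-S\|\le\min(1,L)$, and every solution in $\mathcal B$ lies in this ball.

It remains to identify the 2-HS solution with a step of (8). By (19), $\sum\tilde p_k=\sum p_k=0$, so $w_k$ and $v_k$ are periodic. Moreover,
$$
\tilde\delta_k-\delta_k=-2\hat p_k/m_k=v_k-v_{k-1}.
$$
Thus $\tilde x_k=x_k+v_k-b$ has the required intervals and period. The identity $b^2-m_k^2=2\bar w_k+\frac14(v_k-v_{k-1})^2$ shows that the two definitions of $Q_k$ agree. Lemma 2(ii) now gives (8).

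In both cases, $\tilde S_k$ is the conjugate of $S_k$ by $I+\tau Y(\alpha_k,\gamma_k)$. Its determinant $1+\tau^2\alpha_k\gamma_k$ is positive for small $\tau$. ∎

**Theorem 5.** *Let the initial level be nonnegative, with $\sum p_k^0=0$ in the 2-HS case. There is $\tau_0>0$, depending only on $L$ and an upper bound for $H$, such that for $\tau\le\tau_0$ either scheme has a nonnegative solution for all $n\ge0$. In particular, its mesh stays ordered. The 2-HS solution is given by (14) for $n\ge1$.*

*Proof.* For the 2-HS scheme, nonnegativity gives $\|S\|\le L+H+\sqrt{LH}$. Hence Lemma 3 applies at every step with the same $M$.

Since $\beta_k>0$, equation (15) gives $\theta_k^-/\theta_k^+\le\beta_k/\beta_{k-1}$, with strict inequality when $\delta_k^n>0$. Therefore $\Pi<1$, and Theorem 3 applies.

The 2-CH scheme and its energy are invariant under $(\delta,\varepsilon)\mapsto(\lambda\delta,\varepsilon/\lambda)$ for $\lambda>0$, which translates $x$. Before each step, normalize $q_0=1$. Then
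$$
\sum\delta_k=e^L-1,\qquad \sum\varepsilon_k\le H,\qquad \sum|p_k|\le\sqrt{(e^L-1)H}.
$$
Lemma 3 again applies with a fixed $M$, and $\tilde q_0=1+O(\tau)>0$. ∎

### 5.2 Convergence

Let $S(\xi,T)$ be the solution of Lemma 1 on $[0,T_*]$. If $\mu>0$, then $T_*$ is arbitrary. Put $h=1/K$, $\xi_k=kh$, $I_k=[\xi_{k-1},\xi_k]$ and
$$
\mathbf S_k(T)=\int_{I_k}S(\xi,T)\,d\xi.
$$
Start the scheme from $S_k^0=\mathbf S_k(0)$ and $x_k^0=x(\xi_k,0)$, and advance it by Lemma 3. For $\mu>0$ these data are nonnegative, because the nonnegative matrices form a convex cone. Define
$$
\varpi(h)=\sup_{0<\ell\le h}\int_0^{1-\ell}|S(\xi+\ell,0)-S(\xi,0)|\,d\xi,\qquad
\mathcal E=h\,\varpi(h)+h^2+\tau^2.
$$
We always have $\varpi(h)\to0$. If $S(\cdot,0)$ has bounded variation, then $\varpi(h)=O(h)$.

**Theorem 6.** *For either scheme and either sign of $\mu$, there are $C,c_0>0$, independent of $h$ and $\tau$, such that the following holds. If $h,\tau\le c_0$, the discrete solution exists for $n\tau\le T_*$, and*
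$$
\max_k|x_k^n-x(\xi_k,n\tau)|+\max_k|u_k^n-u(\xi_k,n\tau)|+\|S^n-\mathbf S(n\tau)\|\le C\mathcal E. \tag{20}
$$
*If $\mu>0$, the piecewise linear interpolant $u_h^n$ of the points $(x_k^n,u_k^n)$ also satisfies*
$$
\sup_x|u_h^n(x)-u(x,n\tau)|\le C\sqrt{\mathcal E}. \tag{21}
$$
*The same bound holds for the vertical distance between the polygon through $\big(x_k^n,\int_0^{\xi_k}R\big)$ and the graph of $\int_{x(0,n\tau)}^x\rho\,dx$.*

*Proof.* All constants may depend on $T_*$ and the exact solution.

*Step 1: quadrature error.* The solution $S$ is bounded, so $\alpha$ and $\gamma$ are bounded and Lipschitz in $\xi\in[0,1]$. Gronwall's inequality applied to (3) gives
$$
|S(\xi,T)-S(\xi',T)|\le C\big(|S(\xi,0)-S(\xi',0)|+|\xi-\xi'|\big).
$$
Let $f$ be $\alpha$ or $\gamma$, let $\bar f_k$ be the mean of its endpoint values on $I_k$, and let $J$ be an entry of $S$. Then
$$
\int_{I_k}(f-\bar f_k)J\,d\xi=\frac12\iint_{\substack{\xi,\xi'\in I_k\\ \xi'<\xi}}\big(f_\xi(\xi')J(\xi)-f_\xi(\xi)J(\xi')\big)\,d\xi'\,d\xi .
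$$
In both equations, $f_\xi$ is a constant multiple of an entry of $S$. The integrand is thus bounded by $C|S(\xi)-S(\xi')|$. Summing over the cells, we obtain
$$
\sum\Big|\int_{I_k}(f-\bar f_k)J\,d\xi\Big|\le Ch(\varpi(h)+h). \tag{22}
$$
Consequently,
$$
\sum\big|\mathbf S_{k,T}-[Y(\bar\alpha_k,\bar\gamma_k),\mathbf S_k]\big|\le C\mathcal E. \tag{23}
$$

*Step 2: consistency.* Put $\mathbf S^n=\mathbf S(n\tau)$ and $T'=(n+\frac12)\tau$. The exact solution is smooth in $T$ with values in $L^1$. Hence, in the norm $\|\cdot\|$,
$$
\tfrac12(\mathbf S^n+\mathbf S^{n+1})=\mathbf S(T')+O(\tau^2),\qquad
\frac{\mathbf S^{n+1}-\mathbf S^n}{\tau}=\mathbf S_T(T')+O(\tau^2).
$$
We claim that the coefficients of $F(\mathbf S^n,\mathbf S^{n+1})$ differ from $\bar\alpha_k(T')$ and $\bar\gamma_k(T')$ by $O(\mathcal E)$, uniformly in $k$.

For the 2-CH scheme, the sums $q_k,g_k$ formed from $\mathbf S$ are the exact nodal values of $\alpha,\gamma$. The claim follows from $b/m_k=1+O(\tau^2)$.

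For the 2-HS scheme, we have
$$
w_k-u(\xi_k,T')=\omega-u(0,T')+O(\tau^2).
$$
The quadratic term of $Q_k$ is $O(h^2)$. By (4) and (22), the exact nodal velocities satisfy the linear equation defining $\omega_0$ up to $O(\mathcal E)$. The coefficient of $\omega_0$ in that equation is $2L$. Therefore
$$
w_k=u(\xi_k,T')+O(\mathcal E), \tag{24}
$$
which proves the claim.

Together with (23), this gives
$$
\|\mathbf S^{n+1}-\mathbf S^n-\tau F(\mathbf S^n,\mathbf S^{n+1})\|\le C\tau\mathcal E. \tag{25}
$$

*Step 3: stability.* Take $M=1+\sup_T\|S(\cdot,T)\|_{L^1(0,1)}$ and put $e_n=\|S^n-\mathbf S^n\|$. While $e_n\le1$, Lemma 3 defines the next level. Subtracting (25) from (18) gives
$$
e_{n+1}\le e_n+C\tau(e_n+e_{n+1})+C\tau\mathcal E,\qquad e_0=0.
$$
The discrete Gronwall inequality yields $e_n\le C\mathcal E$. For small $c_0$ this is less than $1$, so the induction reaches $T_*$. By the uniqueness in Lemma 3, for $\mu>0$ and small $\tau$ this is the solution of Theorem 5.

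*Step 4: positions and velocities.* For the 2-CH scheme, $q_k^n=e^{x(\xi_k,n\tau)}+O(\mathcal E)$ for $0\le k\le K$. The exact values are bounded away from zero, so taking logarithms gives the position estimate.

For the 2-HS scheme,
$$
x_k^{n+1}-x_k^n=v_k-b=-\tau w_k+O(\tau^3).
$$
Since $w_k$ is Lipschitz in $(S,\tilde S)$, (24) also holds for the discrete solution. Summing over $n$ gives the position estimate.

The velocities (10) and (16) are Lipschitz functions of $S$ near $\mathbf S^n$, uniformly in $K$. At $\mathbf S^n$, they differ from the exact nodal velocities by $O(\mathcal E)$, by (4), (5) and (22). This proves (20).

*Step 5: physical variables.* Let $\mu>0$. The mesh is ordered, and $\delta_k^n=0$ implies $p_k^n=0$, so $u_h^n$ is well defined.

Take $x\in[x_{k-1}^n,x_k^n]$. By (20), there is $\xi'\in I_k$ with $|x-x(\xi',n\tau)|\le C\mathcal E$. Since $u$ is Lipschitz in $\xi$, (20) also gives
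$$
|u_h^n(x)-u(\xi',n\tau)|\le C(h+\mathcal E).
$$
The Hölder bound of Lemma 1 adds an error $C\sqrt{\mathcal E}$. As $h\le\sqrt{\mathcal E}$, we obtain (21). The primitive of $\rho$ is also Lipschitz in $\xi$ and Hölder continuous in $x$, so the same argument applies to it. ∎

**Remark 3.** For $\mu>0$, Theorem 6 gives the following rates on every bounded time interval. Vacuum and wave breaking are allowed in both rows.

| Periodic initial data | Error at mesh points | Uniform error in $x$ |
|---|---|---|
| $u_0\in H^1$, $\rho_0\in L^2$ | $o(h)+O(\tau^2)$ | $o(h^{1/2})+O(\tau)$ |
| $u_{0,x}$, $\rho_0$ of bounded variation | $O(h^2+\tau^2)$ | $O(h+\tau)$ |

For $\mu<0$ and smooth data, the error at the mesh points is $O(h^2+\tau^2)$ on every closed time interval on which the classical solution exists.

## 6. Conclusion

We have constructed full discretizations of the 2-HS and 2-CH equations that have Lax pairs for both signs of the coupling. In each scheme, a time step conjugates one matrix per cell. For $\mu>0$ this preserves nonnegativity, and the conserved energy then gives bounds independent of the mesh. These bounds yield global discrete solutions. Both schemes converge for all periodic finite-energy data in this case, and the 2-HS scheme also has an explicit evolution and regular N-soliton solutions.

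The constant in Theorem 6 depends on the time interval, and we make no global existence claim for $\mu<0$. Long-time error bounds, the problem on the whole line, and determinant solutions of (17) are not treated here.
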